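\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rrule}{Rule}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spl}{\operatorname{sp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\deferred}{\textup{\textbf{[$\star$]}} }
\newcommand{\problem}[3]{\par\medskip\noindent\fbox{\parbox{0.96\linewidth}{\textsc{#1}\\
\textsl{Input:} #2\\ \textsl{Parameter:} $k$\\ \textsl{Question:} #3}}\par\medskip}

\title{Beyond Single-Exponential Time: A Sparsification Lemma\\ for Problems Parameterized Above Guarantee}
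\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mnich, Philip, Saurabh and Such\'y (FSTTCS 2012) showed that many generalizations of \textsc{Max-Cut} are fixed-parameter tractable above the Poljak--Turz\'ik bound. Alon et al.\ (Algorithmica 2011) did the same for \textsc{Max-$r$-SAT} above average. The central problems of this kind can be solved in time $2^{O(k)}n^{O(1)}$. This has been called optimal, because a subexponential algorithm for \textsc{Max-Cut} above its guarantee would give one for \textsc{3-SAT}.

We prove the converse. Every maximum constraint satisfaction problem of fixed arity and domain, parameterized above average, reduces for every $\varepsilon>0$ to $2^{\varepsilon k}$ instances of \textsc{3-SAT} of size $O(k)$. So do \textsc{Max-Cut} and \textsc{Max $q$-Colorable Subgraph} above the Poljak--Turz\'ik bound. Hence any subexponential algorithm for \textsc{3-SAT} makes all these problems subexponential in $k$.

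The reduction comes from a structure theorem. Suppose that an integer polynomial of bounded degree never exceeds its average over the Boolean cube by more than $k$. Then, up to $\varepsilon k$ exceptional variables, it is a sparse polynomial plus a sum of products of two polynomials, with $O(k)$ terms in all.
\end{abstract}

\section{Introduction}

Many maximization problems have a value that can be reached for free, and the difficulty lies in doing better. The standard example is \textsc{Max-Cut}. Every connected graph with $n$ vertices and $m$ edges has a cut of size $\frac m2+\frac{n-1}4$; this is the Edwards--Erd\H{o}s bound. Mahajan and Raman~\cite{MR} proposed to take the excess over such a guarantee as the parameter.

\problem{Max-Cut Above Tight Lower Bound (Max-Cut ATLB)}{A connected graph $G$ and a positive integer $k$.}{Is there a cut with at least $\frac m2+\frac{n-1}4+k$ edges?}

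Crowston, Jones and Mnich~\cite{CJM} solved this problem in time $2^{O(k)}n^{O(1)}$. Poljak and Turz\'ik~\cite{PT} had extended the bound from bipartiteness to every $\lambda$-extendible graph property $\Pi$, and Mnich, Philip, Saurabh and Such\'y~\cite{MPSS} extended fixed-parameter tractability to many such properties. They studied the following problem.

\problem{Above Poljak--Turz\'ik ($\Pi$) (APT($\Pi$))}{A connected graph $G$ and a positive integer $k$.}{Does some spanning subgraph in $\Pi$ have at least $\lambda m+\frac{1-\lambda}2(n-1)+k$ edges?}

The other main line of work in the area concerns constraint satisfaction, where the guarantee is the value of a random assignment. For fixed $r$ and $q$, the next problem includes \textsc{Max-$r$-SAT} and \textsc{Max-$r$-Lin2} above average.

\problem{Max-$(r,q)$-CSP Above Average}{Variables over a domain of size $q$, constraints on at most $r$ variables each with positive integer weights, and a positive integer $k$.}{Does some assignment satisfy weight at least $\mu+k$, where $\mu$ is the expected weight satisfied by a uniformly random assignment?}

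This problem is fixed-parameter tractable too~\cite{AGKSY,MMZ}. In the Boolean case it has a kernel with $O(k)$ variables~\cite{CFG,KW}, and \textsc{Max-Cut ATLB} has a kernel with $O(k)$ vertices~\cite{EM}. The best running times that we know of are single-exponential in $k$. They are optimal under the Exponential Time Hypothesis (ETH), which says that \textsc{3-SAT} needs exponential time~\cite{CJM}.

This leaves open whether \textsc{3-SAT} is the only obstacle. The question is timely: two recent preprints, both headed ``After ETH'', announce subexponential algorithms for path and cycle problems~\cite{ELSX,After}. Linear kernels do not answer it. A kernel with $O(k)$ variables may have $\Theta(k^2)$ constraints, and then the obvious reduction to \textsc{3-SAT} is useless. For \textsc{$r$-SAT} itself, density is removed by the sparsification lemma of Impagliazzo, Paturi and Zane~\cite{IPZ}. That lemma relies on every clause having to be satisfied, and we know of no counterpart for \textsc{Max-Cut} or \textsc{Max-$r$-SAT}.

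\subsection{Our Results and their Implications}

We prove a sparsification lemma with respect to the excess $k$.

\begin{theorem}\label{thm:main}
Consider either of the following problems:
\begin{itemize}
\item \textsc{Max-$(r,q)$-CSP Above Average}, for any fixed $r$ and $q$;
\item \textup{APT($\Pi$)}, where $\Pi$ is the property of having a homomorphism to a fixed vertex-transitive simple graph with at least one edge.
\end{itemize}
For every $\varepsilon>0$ there are a constant $C$ and a deterministic algorithm which, on an instance $(I,k)$, runs in time $2^{\varepsilon k}(|I|+k)^{C}$ and outputs at most $2^{\varepsilon k}$ formulas in 3-CNF. Each formula has at most $Ck$ variables and clauses, and $(I,k)$ is a \textsc{Yes} instance if and only if one of them is satisfiable.
\end{theorem}

The second item includes \textsc{Max-Cut ATLB} and \textsc{Max $q$-Colorable Subgraph} above the Poljak--Turz\'ik bound. Call a problem \emph{subexponential in $p$} if for every $\delta>0$ it can be solved in time $2^{\delta p}$ times a polynomial in the input size.

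\begin{corollary}\label{cor:equiv}
The following statements are equivalent.
\begin{enumerate}
\item \textsc{3-SAT} is subexponential in the number of variables.
\item \textsc{Max-Cut ATLB} is subexponential in $k$.
\item All problems in Theorem~\ref{thm:main} are subexponential in $k$.
\end{enumerate}
\end{corollary}

Both results are unconditional. We use nothing from~\cite{ELSX,After}, and we give no algorithm for \textsc{3-SAT} ourselves.

Mnich et al.\ show that a graph whose optimum is within $k$ of the Poljak--Turz\'ik bound is close to a forest of cliques. Our main technical contribution describes the instances whose optimum is within $k$ of the \emph{average}, for every arity. This is a much larger class: it contains every sparse instance with $k$ constraints of unit weight. Call a multilinear polynomial an \emph{$r$-polynomial} if it has degree at most $r$, integer coefficients and constant term $0$. Its variables take values in $\{-1,1\}$, so its average is $0$.

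\begin{theorem}\label{thm:structure}
For all $r$ and $\varepsilon>0$ there is a constant $C$ with the following property. If $k\ge1$ and an $r$-polynomial $F$ satisfies $\max F\le k$, then there is a set $S$ of at most $\varepsilon k$ variables such that, on the Boolean cube,
\begin{equation}\label{eq:form}
2F=\sum_{I\in\mathcal I}p_I\prod_{i\in I}x_i+\sum_j P_jQ_j ,
\end{equation}
where
\begin{itemize}
\item $\mathcal I$ is a family of at most $Ck$ sets of size at most $r$, and each $p_I$ is an integer polynomial in the variables of $S$ with values bounded by $Ck^{r+1}$ in absolute value;
\item the $P_j$ and $Q_j$ are sums of monomials with coefficients $\pm1$. They have at most $Ck$ summands in total, each with at most $r$ variables outside $S$.
\end{itemize}
Given any $r$-polynomial $F$ and $k\ge 1$, in time $2^{\varepsilon k}(|F|+k)^C$ one can find such a representation or conclude correctly that $\max F>k$.
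\end{theorem}

Two examples explain the form of the statement. For $a=\lfloor\sqrt k\rfloor$, the polynomial $a^2+k-(a+\sum_{i\le k}x_{2i-1}x_{2i})^2$ has maximum at most $2k$ and $\Theta(k^2)$ monomials, so the products are needed. A quadratic form on $k^{2/3}$ variables with random coefficients $\pm1$ has maximum $O(k)$ and needs $\Omega(k^{4/3})$ bits to describe, so the set $S$ is needed.

\paragraph{Related Work.}
Gutin and Mnich~\cite{GM} survey above-guarantee parameterizations of graph problems. Graphs with small maximum cut were recently studied by Balla, Hambardzumyan and Tomon~\cite{BHT} and by Jin, Milojevi\'c, Tomon and Zhang~\cite{JMTZ}. They find large cliques, or closeness to a union of cliques in edit distance. We need an exact description, for weighted instances of any arity.

Several tools below are borrowed. Majority voting on an instance of high girth follows Shearer~\cite{Shearer} and Barak et al.~\cite{Barak}. Lemma~\ref{lem:dual} uses the rounding of Goemans and Williamson~\cite{GW}; bounding its nonlinear part separately is familiar from work such as~\cite{GJS}. Replacing a large homogeneous set by a new vertex comes from Hoffman's theory of graphs with bounded least eigenvalue~\cite{Hoffman,KKY}. Goh and Hatami~\cite{GH} decompose integer matrices of small factorization norm by subtracting averages of clusters of vectors, and our Rule~\ref{rule:split} is in the same spirit.

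\subsection{Preliminaries}

For a set $I$ of variables let $\chi_I=\prod_{i\in I}x_i$. Products of these functions correspond to symmetric differences of sets. We write $F=\sum_I c_I\chi_I$, denote its set of variables by $V$, and call the sets $I$ with $c_I\neq0$ the \emph{monomials} of $F$. For a symmetric matrix $A$ with zero diagonal, let
\[
\spl(A)=\max_{z_a\in\{-1,1\}}\sum_{a<b}A_{ab}z_az_b .
\]
We use two standard inequalities~\cite{OD}. A sum of $N$ independent random signs has expected absolute value at least $\sqrt N/2$. A polynomial $f$ of degree at most $r$ on the cube satisfies $\E|f|\ge e^{-r}(\E f^2)^{1/2}$.

The next lemma is essentially due to Crowston et al.~\cite{CFG}. Proofs of results marked with a $\star$ are in the appendix.

\begin{lemma}\label{lem:few}\deferred
If an $r$-polynomial $F$ has $\max F\le k$, then $|c_I|\le k$ for all $I$, and at most $2rk$ variables occur in its monomials.
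\end{lemma}

\section{Definitions}

The first definition records which variables are exceptional and which are to be treated as moving together.

\begin{definition}[Frames]
A \emph{frame} is a pair $(S,\Phi)$, where $S\subseteq V$ and $\Phi$ is a graph on $V\setminus S$. The \emph{pieces} of a set $M\subseteq V$ are the components of $\Phi[M\setminus S]$, and the \emph{rank} of $M$ is its number of pieces. The frame has \emph{rank at most $d$} if every monomial of $F$ does. Its \emph{degree} is the maximum degree of $\Phi$.
\end{definition}

The variables in $S$ will eventually be fixed in all possible ways. We must therefore keep track of coefficients that depend on them. Let $\Gamma$ be the multiplicative group $\{\chi_U:U\subseteq S\}$, in which every element is its own inverse. Let $\mathbb Z[\Gamma]$ be the ring of integer polynomials in the variables of $S$, with $x_i^2=1$. For $f\in\mathbb Z[\Gamma]$, we denote the coefficient of $\gamma\in\Gamma$ by $f[\gamma]$, and define the \emph{weight} $\wt(f)=\sum_\gamma|f[\gamma]|$.

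\begin{definition}[Tame matrices]\label{def:tame}
Let $L,\Delta$ be positive integers, and put
\[
\xi=\frac1{100L},\qquad \eta=9^{-(2L+1)}\xi .
\]
A symmetric matrix $B$ over $\mathbb Z[\Gamma]$ is \emph{$(L,\Delta)$-tame} if its diagonal entries equal $L$, all its entries have weight at most $L$, and there exist
\begin{itemize}
\item vectors $w_a$ with $\|w_a\|^2=L$, in a real inner product space on which $\Gamma$ acts by linear isometries, and
\item a symmetric set of \emph{exceptional} pairs of indices, containing all pairs $(a,a)$, in which each index has at most $\Delta$ partners,
\end{itemize}
such that $|\ip{w_a}{\gamma w_b}-B_{ab}[\gamma]|\le\eta$ for every non-exceptional pair $(a,b)$ and every $\gamma\in\Gamma$.
\end{definition}

When $S=\emptyset$, this says that $B$ is close to a Gram matrix of short vectors, except at boundedly many entries in each row.

\section{Sparsification of Polynomials with a Small Maximum}

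We prove Theorem~\ref{thm:structure} in three steps. We first find a frame of rank at most two, which makes $F$ a quadratic form in the pieces of its monomials. Next we show that the matrix of this form becomes tame after a few indices are deleted. Finally, two reduction rules turn a tame matrix into a sparse one.

\begin{lemma}\label{lem:rank}
For all $r\ge d\ge3$, $\Delta$ and $\varepsilon>0$ there are a constant $\Delta'$ and a polynomial-time algorithm which, given an $r$-polynomial $F$, an integer $k$, and a frame $(S,\Phi)$ of rank at most $d$ and degree at most $\Delta$, does one of the following:
\begin{enumerate}
\item concludes correctly that $\max F>k$, or
\item finds a frame $(S',\Phi')$ of rank at most $d-1$ and degree at most $\Delta'$ with $|S'|\le|S|+\varepsilon k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $t$ with $2^{r+1}(\Delta+1)^r/\sqrt t\le\varepsilon$, and let $g=r^2t$. We build a family $\M$ of monomials and a graph $\Psi$, starting with $\M=\emptyset$ and $\Psi=\Phi$. Pieces and ranks always refer to $\Phi$. As long as possible, add to $\M$ a monomial $M$ of $F$ of rank $d$ such that
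\begin{enumerate}
\item[(a)] each variable of $M\setminus S$ lies in fewer than $t$ members of $\M$, and
\item[(b)] any two pieces of $M$ are at distance more than $g$ in $\Psi$,
\end{enumerate}
and then turn $M\setminus S$ into a clique of $\Psi$. In the end $\Psi$ has maximum degree at most $\Delta+rt$. Let $Z$ be the set of variables outside $S$ that lie in $t$ members of $\M$.

\medskip\noindent\emph{Claim 1. If $\N\subseteq\M$ and $2\le|\N|\le rt$, then the symmetric difference of the members of $\N$ has rank more than $d$.}

Let $U=\bigcup_{M\in\N}M\setminus S$, so that $|U|\le g$. Call the components of $\Phi[U]$ \emph{clusters}. Form a bipartite multigraph on $\N$ and the clusters: for each piece of each $M\in\N$, join $M$ to the cluster containing that piece.

This multigraph is a forest. Otherwise take a cycle, possibly of length two, and let $M$ be its member that entered $\M$ last. The rest of the cycle connects two different pieces of $M$ inside $U$, using edges of $\Phi$ and cliques created before $M$ was added. This contradicts (b).

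Every member of $\N$ has degree $d$ in the forest, so there are at least $2+(d-2)|\N|\ge 2d-2>d$ leaves. A leaf is a cluster that consists of a single piece, and its variables belong to only one member of $\N$. It is therefore a piece of the symmetric difference. This proves Claim~1.

\medskip\noindent\emph{Claim 2. $\max F\ge 2^{-r-1}\sqrt t\,|Z|$.}

Declare each variable outside $S$ \emph{active} independently with probability $1/2$. For a variable $v$, let $\M_v$ consist of the members of $\M$ whose only active variable is $v$, and let $N_v=|\M_v|\le t$. Give the inactive variables uniformly random values. Then choose the active variables independently, giving $x_v$ the mean
\[
\psi_v=\sgn\Big(\sum_{M\in\M_v}\sgn(c_M)\,\chi_{M\setminus\{v\}}\Big),\qquad\text{where }\sgn(0)=0 .
\]
The function $\sgn(u_1+\dots+u_N)$ is odd on the cube, so its multilinear expansion contains only products of an odd number of the $u_i$. Each linear coefficient equals $\E|u_1+\dots+u_N|/N\ge1/(2\sqrt N)$.

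Fix the active set and a monomial $I$ of $F$, and expand each $\psi_v$ in $\E\chi_I$ in this way. A term selects a subfamily of $\M_v$ of odd size for each active $v\in I$. It has nonzero expectation only if the symmetric difference of all the selected monomials is $I$. At most $rt$ monomials are selected, and $I$ is nonempty and has rank at most $d$. By Claim~1, exactly one monomial is selected, and it is $I$. Hence
\[
\max F\ \ge\ \E F\ \ge\ \sum_v\sum_{M\in\M_v}\frac{|c_M|}{2\sqrt{N_v}}\ \ge\ \sum_v\frac{N_v}{2\sqrt t}.
\]
Over the choice of the active set, $\E N_v\ge2^{-r}t$ for each $v\in Z$. This proves Claim~2.

\medskip
If $|Z|>2^{r+1}k/\sqrt t$, we conclude that $\max F>k$. Otherwise let $S'$ consist of $S$ and all variables within distance $r$ of $Z$ in $\Phi$. This adds at most $(\Delta+1)^r|Z|\le\varepsilon k$ variables. Join two variables of $V\setminus S'$ in $\Phi'$ if their distance in $\Psi$ is at most $g+2r$. The degree of $\Phi'$ is bounded by a constant.

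What remains of an old piece is a clique of $\Phi'$, so no monomial gains rank. Every monomial of old rank $d$, including the members of $\M$, violates (a) or (b) at the end. If it violates (a), one of its pieces lies entirely in $S'$. If it violates (b), what remains of two of its pieces forms one clique of $\Phi'$. In both cases its new rank is at most $d-1$.
\end{proof}

Now fix a frame $(S,\Phi)$ of rank at most two and degree at most $\Delta$. An \emph{atom} is a nonempty set of at most $r$ variables that is connected in $\Phi$. Two atoms \emph{touch} if they intersect or are joined by an edge of $\Phi$. Each atom touches at most $D$ atoms, itself included, where $D$ depends only on $r$ and $\Delta$. Grouping the monomials by their pieces gives
\begin{equation}\label{eq:atoms}
F=f_\emptyset+\sum_af_a\chi_a+\sum_{\{a,b\}}f_{ab}\,\chi_a\chi_b .
\end{equation}
Here the last sum is over unordered pairs of atoms that do not touch, and all the coefficients are elements of $\mathbb Z[\Gamma]$ of degree at most $r$. We put $f_{ab}=0$ for touching atoms. For a set $\mathcal A$ of atoms, let $B(\mathcal A,L)$ be the matrix indexed by $\mathcal A$ with diagonal entries $L$ and off-diagonal entries $-f_{ab}$.

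We use the following consequence of semidefinite duality.

\begin{lemma}\label{lem:dual}\deferred
Let $A$ be a real symmetric matrix with zero diagonal and entries in $[-T,T]$. Then there are vectors $u_a$ such that
\[
\sum_a\|u_a\|^2\le\pi\spl(A)\qquad\text{and}\qquad\sum_{a\ne b}\big(\ip{u_a}{u_b}+A_{ab}\big)^2\le4\pi T\spl(A).
\]
\end{lemma}

\begin{lemma}\label{lem:tame}
For all $r,\Delta$ and $\delta>0$ there are constants $L$ and $\Delta'$ such that, if $\max F\le k$, then $B(\mathcal A,L)$ is $(L,\Delta')$-tame for some set $\mathcal A$ that contains all but at most $\delta k$ of the atoms.
\end{lemma}

\begin{proof}
Let $\K$ be a set of pairwise non-touching atoms and let $y\in\{-1,1\}^S$. Write $A^{\K,y}$ for the matrix $(f_{ab}(y))_{a,b\in\K}$. Given signs $(z_a)_{a\in\K}$, choose the variables outside $S$ uniformly subject to $\chi_a=z_a$ for all $a\in\K$. Then $\chi_J$ has nonzero expectation only if $J$ is a union of atoms of $\K$, and in that case these atoms are the pieces of $J$. So
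\[
\E F=f_\emptyset(y)+\sum_{a\in\K}f_a(y)z_a+\sum_{\{a,b\}\subseteq\K}f_{ab}(y)z_az_b .
\]
Averaging over $z$ and $-z$ gives $\spl(A^{\K,y})\le k-f_\emptyset(y)$. Since $F$ has no constant term, a uniformly random $y$ satisfies
\begin{equation}\label{eq:sp}
\E_y\spl(A^{\K,y})\le k .
\end{equation}

\emph{Bounding the entries.} Call a pair of atoms \emph{heavy} if $\wt(f_{ab})>T$. The coefficients are integers, so a heavy pair has $\E f_{ab}^2>T$ and therefore $\E|f_{ab}|\ge e^{-r}\sqrt T$. Take a maximal family of heavy pairs in which all the atoms are pairwise non-touching, and let $\K$ be the set of these atoms. Set $z_az_b$ to the sign of $f_{ab}(y)$ in each pair, and flip each pair independently at random. This shows that $\spl(A^{\K,y})$ is at least the sum of $|f_{ab}(y)|$ over the family. By~\eqref{eq:sp}, the family has at most $e^rk/\sqrt T$ pairs.

Delete every atom that touches an atom of the family. For a large enough constant $T$, this deletes at most $2De^rk/\sqrt T\le\delta k/2$ atoms. By maximality no heavy pair remains.

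\emph{Constructing the vectors.} Mark each remaining atom independently with probability $1/2$. Now let $\K$ be the set of marked atoms that touch no other marked atom, and let $p_a=\Pr[a\in\K]\ge2^{-D}$. Call $a$ and $b$ \emph{far} if no atom touches both. For far atoms, the events $a\in\K$ and $b\in\K$ are independent. Each atom is far from all but at most $D^2$ atoms.

For each outcome $(\K,y)$ apply Lemma~\ref{lem:dual} to $A^{\K,y}$, obtaining vectors $u_a(\K,y)$. Put $u_a(\K,y)=0$ for $a\notin\K$. For distinct $a,b\in\K$ let $E_{ab}=\ip{u_a}{u_b}+f_{ab}(y)$, and let $E_{ab}=0$ otherwise.

Consider the space of vector-valued functions of $(\K,y)$, with inner product $\E\ip{\cdot}{\cdot}$. Each $\gamma\in\Gamma$ acts isometrically on it by multiplication with $\gamma(y)$. Let $w_a=u_a/p_a$ in this space. For far atoms $a,b$ we have
\[
\ip{w_a}{\gamma w_b}=-f_{ab}[\gamma]+\frac{\E[\gamma(y)E_{ab}]}{p_ap_b}.
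\]
For every $\gamma$, the last term is at most $e_{ab}:=4^D(\E E_{ab}^2)^{1/2}$ in absolute value. Lemma~\ref{lem:dual} and~\eqref{eq:sp} give
\[
\sum_a\|w_a\|^2\le4^D\pi k,\qquad\sum_{a\neq b}e_{ab}^2\le16^D\cdot4\pi Tk .
\]
So for a large enough integer $L\ge T$, at most $\delta k/2$ atoms have $\|w_a\|^2>L$ or $\sum_be_{ab}^2>L$. Delete these as well, and let $\mathcal A$ be the set of atoms that remain.

Give each $w_a$ a new private coordinate, on which $\Gamma$ acts trivially, so that $\|w_a\|^2=L$. Declare $(a,b)$ exceptional if the two atoms are not far, or if $e_{ab}>\eta$. Each atom has at most $\Delta'=D^2+\lceil L/\eta^2\rceil$ exceptional partners.
\end{proof}

It remains to simplify tame matrices. The \emph{weight} of a linear form over $\mathbb Z[\Gamma]$ is the sum of the weights of its coefficients.

\begin{lemma}\label{lem:sparse}
For all $L,\Delta$ there are a constant $K$ and a polynomial-time algorithm with the following behaviour. Given a symmetric matrix $B^0$ over $\mathbb Z[\Gamma]$ with index set $\mathcal A$, it either gives up or finds a symmetric matrix $B$ and linear forms $Y_a$ in variables $(z_i)_{i\in\mathcal A}$ such that
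\begin{equation}\label{eq:identity}
\sum_{i,j}B^0_{ij}z_iz_j=\sum_{a,b}B_{ab}Y_aY_b .
\end{equation}
Each row of $B$ has at most $K$ nonzero entries, each of weight at most $K$. For each $i$, the coefficients of $z_i$ in all the $Y_a$ have total weight at most $K$. If $B^0$ is $(L,\Delta)$-tame, the algorithm does not give up.
\end{lemma}

We prove Lemma~\ref{lem:sparse} by means of two rules. We call the indices of the current matrix $B$ \emph{labels}. Initially $B=B^0$, the labels are the elements of $\mathcal A$, and $Y_a=z_a$. These labels are \emph{old}, and labels created later are \emph{new}. Define
\[
\nu(a)=B_{aa}[1],\qquad
\lev(a)=\begin{cases}\nu(a)+L+1&\text{if $a$ is old},\\ \nu(a)&\text{if $a$ is new},\end{cases}
\qquad\theta_a=3^{\,2L+1-\lev(a)} .
\]
To \emph{twist} a label $a$ by $\gamma\in\Gamma$ is to multiply $Y_a$, row $a$ and column $a$ by $\gamma$. This preserves~\eqref{eq:identity} and $B_{aa}$. With $\eta$ and $\xi$ as in Definition~\ref{def:tame}, let
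\[
t=600L^2(\Delta+1),\qquad h=\lceil5L(2t+\Delta)/\eta\rceil .
\]

\begin{rrule}\label{rule:merge}
Suppose that two new labels $a\ne b$ satisfy $\nu(a)=\nu(b)=B_{ab}[1]$, possibly after twisting $b$. Perform the twist, replace $Y_a$ by $Y_a+Y_b$, and delete $b$.
\end{rrule}

\begin{rrule}\label{rule:split}
Suppose that Rule~\ref{rule:merge} does not apply. Let $H$ be a set of $h$ labels of equal level which, after suitable twists, satisfy $B_{ab}[1]=\kappa$ for all distinct $a,b\in H$, where $\kappa\ge1$. Perform the twists.

For every label $b$ and every $\gamma$, let $m_b[\gamma]$ be the majority value of $B_{ab}[\gamma]$ over $a\in H$. Let $m[\gamma]$ be the majority value of $m_a[\gamma]$ over $a\in H$. Write $\iota_a=1$ for $a\in H$ and $\iota_a=0$ otherwise. Add a new label $o$, and for all previous labels $a,b$ set
\[
B_{ab}:=B_{ab}-\iota_am_b-\iota_bm_a+\iota_a\iota_bm,\qquad
B_{ob}:=m_b-\iota_bm,\qquad B_{oo}:=m,\qquad Y_o:=\sum_{a\in H}Y_a .
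\]
\end{rrule}

The algorithm applies the rules exhaustively and never sees the vectors $w_a$. It gives up if a statement proved below about $B$ alone turns out to be false, for example if a majority does not exist.

For the analysis, suppose that $B^0$ is tame. We keep a vector $w_a$ for each label, and we twist it together with the label. The exceptional pairs remain those of $B^0$, so no pair involving a new label is exceptional. We maintain the following invariants, which hold initially.
\begin{enumerate}
\item[(I1)] $0\le\nu(a)\le L$ and $\big|\|w_a\|^2-\nu(a)\big|\le\eta\theta_a^2$.
\item[(I2)] $|\ip{w_a}{\gamma w_b}-B_{ab}[\gamma]|\le\eta\theta_a\theta_b$ for all $\gamma$ and all non-exceptional pairs $(a,b)$.
\item[(I3)] $\wt(B_{ab})\le L\theta_a\theta_b$.
\end{enumerate}
By (I1), all these errors are at most $\xi$, and $\|w_a\|^2\le2L$. We call a rule \emph{safe} if it preserves the invariants and~\eqref{eq:identity}.

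\begin{lemma}\label{lem:merge}
Rule~\ref{rule:merge} is safe.
\end{lemma}
\begin{proof}
We have $\|w_a-w_b\|^2\le4\xi$. For every label $e$ and every $\gamma$, (I2) and the Cauchy--Schwarz inequality give
\[
|B_{ae}[\gamma]-B_{be}[\gamma]|\le2\xi+\sqrt{4\xi\cdot2L}<1 .
\]
So rows $a$ and $b$ are equal, and~\eqref{eq:identity} is preserved. The remaining entries and vectors do not change.
\end{proof}

Consider a set $H$ as in Rule~\ref{rule:split}. Let $\nu$ and $\theta$ be the common values of $\nu(a)$ and $\theta_a$ on $H$, and let $\bar w=\frac1h\sum_{a\in H}w_a$. Since $h>\Delta$, two distinct members of $H$ form a non-exceptional pair. This gives $\kappa-\xi\le\nu+\xi$, so $\kappa\le\nu\le L$. If the labels in $H$ are new, then $\kappa<\nu$, because Rule~\ref{rule:merge} does not apply.

The next lemma shows that the inner products of $\bar w$ are again close to integers.

\begin{lemma}\label{lem:majority}\deferred
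Let $\|w\|^2\le2L$ and $\zeta\le1/8$. Let $(n_a)_{a\in H}$ be integers with $|\ip{w_a}w-n_a|\le\zeta$ for all but at most $\Delta$ labels $a\in H$. Then more than half of the $n_a$ equal one integer $n$, and $|\ip{\bar w}w-n|\le\zeta+\eta$.
\end{lemma}

\begin{lemma}\label{lem:split}
Rule~\ref{rule:split} is safe. Afterwards, $o$ and all members of $H$ have a smaller level than the members of $H$ had before.
\end{lemma}
\begin{proof}
The right-hand side of~\eqref{eq:identity} changes by
\[
-2Y_o\sum_bm_bY_b+mY_o^2+2Y_o\Big(\sum_bm_bY_b-mY_o\Big)+mY_o^2=0 .
\]
Apply Lemma~\ref{lem:majority} with $w=\gamma w_b$ and $n_a=B_{ab}[\gamma]$. Then apply it with $w=\gamma\bar w$ and $n_a=m_a[\gamma]$. We find that all the majorities exist, and that
\[
|\ip{\bar w}{\gamma w_b}-m_b[\gamma]|\le2\eta\theta\theta_b,\qquad
|\ip{\bar w}{\gamma\bar w}-m[\gamma]|\le4\eta\theta^2 .
\]
The absolute value of a majority value is at most twice the average absolute value. Hence (I3) gives
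\[
\wt(m_b)\le2L\theta\theta_b,\qquad\wt(m)\le4L\theta^2 .
\]
We have $m_a[1]=m[1]=\kappa$ for $a\in H$. So the new values are $\nu(a)=\nu-\kappa\ge0$ for $a\in H$, and $\nu(o)=\kappa\le L$. Since $\kappa\ge1$, and $\kappa<\nu$ when $H$ consists of new labels, the claim about levels follows. In particular the new values of $\theta_o$ and of $\theta_a$ for $a\in H$ are at least $3\theta$.

Put $w_o=\bar w$, and replace $w_a$ by $w_a-\bar w$ for $a\in H$. The formulas of the rule are the bilinear expansions of the new inner products. If exactly one label of a pair lies in $H\cup\{o\}$, the bounds on its error and weight grow by a factor of at most $1+2=3$. If both do, they grow by a factor of at most $1+2+2+4=9$. The same calculation applies to the error in (I1). The growth of the $\theta_a$ pays for these factors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Each application of a rule decreases $\sum_a2^{\lev(a)}$, so there are at most $2^{2L+1}|\mathcal A|$ applications. By (I3), all entries have bounded weight.

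We can find a set $H$ for Rule~\ref{rule:split} in polynomial time by trying all sets of $h$ labels. One member $a$ may be left untwisted, and then the twist of each other member $b$ must be one of the boundedly many monomials of $B_{ab}$. Rule~\ref{rule:merge} is handled in the same way, also trying the twist $1$.

Fix $i\in\mathcal A$ and consider the sum, over all labels $a$, of $2^{\lev(a)}$ times the weight of the coefficient of $z_i$ in $Y_a$. It starts at $2^{2L+1}$. Rule~\ref{rule:merge} does not increase it, and by Lemma~\ref{lem:split} neither does Rule~\ref{rule:split}. This bounds the total weight of the coefficients of $z_i$.

Finally, suppose that no rule applies, and fix a label $b$. Consider the labels $a\ne b$ for which $(a,b)$ is non-exceptional and $B_{ab}\ne0$. Twist each of them so that $B_{ab}[1]\neq0$. Colour each pair $a,a'$ of them by the word ``exceptional'' if it is exceptional, and otherwise by the integer $B_{aa'}[1]\in[-3L,3L]$.

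If the number of these labels exceeds a constant, the pigeonhole principle and Ramsey's theorem give $h$ of them with the same level, the same sign of $B_{ab}[1]$, and the same colour on all pairs. As $h>\Delta$, this colour is an integer $\kappa$. As Rule~\ref{rule:split} does not apply, $\kappa\le0$. The mean $\bar w$ of their vectors therefore satisfies
\[
\|\bar w\|^2\le2L/h+\xi\le2\xi,\qquad|\ip{\bar w}{w_b}|\ge1-\xi .
\]
This is impossible, since $\|\bar w\|\,\|w_b\|\le\sqrt{4L\xi}=1/5$. Thus row $b$ has a bounded number of nonzero entries.
\end{proof}

We can now prove the structure theorem.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Discard the variables that occur in no monomial. If the conclusion of Lemma~\ref{lem:few} fails, report that $\max F>k$.

The frame with $S=\emptyset$ and no edges has rank at most $r$. Apply Lemma~\ref{lem:rank} for $d=r,r-1,\dots,3$, each time with $\varepsilon/(2r)$ in place of $\varepsilon$. Unless we learn that $\max F>k$, we obtain a frame $(S_0,\Phi)$ of rank at most two and bounded degree, with $|S_0|\le\varepsilon k/2$. It has at most $2rDk$ atoms.

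Choose $\delta\le\varepsilon/(2r)$ so small that $(2erD/\delta)^\delta\le2^\varepsilon$. Then there are at most $2^{\varepsilon k}$ sets $\mathcal A$ that omit at most $\delta k$ atoms. Let $L$ and $\Delta'$ be given by Lemma~\ref{lem:tame}. For each such $\mathcal A$, run the algorithm of Lemma~\ref{lem:sparse} on $B(\mathcal A,L)$. If it gives up every time, then $\max F>k$ by Lemma~\ref{lem:tame}.

Otherwise take a successful run. Let $S$ consist of $S_0$ and the variables of the omitted atoms, so that $|S|\le\varepsilon k$. Substituting $z_a=\chi_a$ in~\eqref{eq:identity} gives
\[
2\sum_{\{a,b\}\subseteq\mathcal A}f_{ab}\chi_a\chi_b=L|\mathcal A|-\sum_{a,b}(B_{ab}Y_a)\,Y_b .
\]
The nonzero terms of the last sum supply the products $P_jQ_j$. By the bounds in Lemma~\ref{lem:sparse}, their factors have $O(|\mathcal A|)=O(k)$ summands in total.

Every other term of~\eqref{eq:atoms} is a polynomial in the variables of $S$, times either $1$ or $\chi_a$ with $a\in\mathcal A$. Collect these terms, doubled, and the constant $L|\mathcal A|$ into the polynomials $p_I$, where $\mathcal I=\mathcal A\cup\{\emptyset\}$. Their values are bounded by $2\sum_I|c_I|+L|\mathcal A|=O(k^{r+1})$.
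\end{proof}

\section{Applications}

To use Theorem~\ref{thm:structure}, we need to evaluate~\eqref{eq:form} without losing a logarithmic factor in the arithmetic.

\begin{lemma}\label{lem:circuit}\deferred
Given a representation~\eqref{eq:form} and an assignment to $S$, one can construct in polynomial time a Boolean circuit with $O(k)$ gates of fan-in two that accepts exactly those assignments to the other variables for which $F\ge k$.
\end{lemma}

\begin{corollary}\label{cor:poly}
The conclusion of Theorem~\ref{thm:main} holds for the problem of deciding whether an $r$-polynomial $F$ has $\max F\ge k$.
\end{corollary}
\begin{proof}
Run the algorithm of Theorem~\ref{thm:structure}. If it reports that $\max F>k$, output one trivially satisfiable formula. Otherwise build the circuit of Lemma~\ref{lem:circuit} for each of the at most $2^{\varepsilon k}$ assignments to $S$. Convert each circuit to 3-CNF by introducing one variable for each gate.
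\end{proof}

\subsection{Application to Constraint Satisfaction}

\begin{proof}[Proof of Theorem~\ref{thm:main}, first item]
Let $b=\lceil\log_2q\rceil$. Assign to each point of $\{-1,1\}^b$ a probability distribution on the domain, as follows. Choose $q$ of the points and give them the $q$ point masses. Give every other point the uniform distribution. The average of these $2^b$ distributions is uniform.

Replace each variable of the instance by $b$ Boolean variables. For a Boolean assignment $x$, let $W(x)$ be the expected satisfied weight when the original variables are drawn independently from the distributions that $x$ specifies. Then $\max W$ is the optimum of the instance, and $\E W=\mu$.

Each constraint contributes a function of at most $br$ Boolean variables whose values are multiples of $q^{-r}$. So for $R=(2^bq)^r$, the function $F=R(W-\mu)$ is a $br$-polynomial, and it can be computed in polynomial time. The answer is \textsc{Yes} if and only if $\max F\ge Rk$. Apply Corollary~\ref{cor:poly} with $\varepsilon/R$ in place of $\varepsilon$.
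\end{proof}

The same proof works for a positive rational $k$, with target $\lceil Rk\rceil$.

\subsection{Application to Partitioning Problems}

Let $G_0$ be a vertex-transitive simple graph with $n_0$ vertices and degree $d\ge1$. Let $\Pi$ be the property of having a homomorphism to $G_0$. This property is hereditary, and it is strongly $\lambda$-extendible for $\lambda=d/n_0$~\cite{MPSS}. We use the following result.

\begin{theorem}[Etscheid and Mnich~\cite{EM}]\label{thm:EM}
Let $\Pi$ be a hereditary strongly $\lambda$-extendible property of simple graphs. In polynomial time, an instance $(G,k)$ of \textup{APT($\Pi$)} can be transformed into an equivalent instance whose number of vertices and parameter are both $O(k)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, second item]
Apply Theorem~\ref{thm:EM} to obtain an instance $(G',k')$ with $n'$ vertices and $m'$ edges. Regard the vertices of $G'$ as variables with domain $V(G_0)$. For each edge of $G'$, add a constraint of weight one that asks for its ends to be mapped to adjacent vertices.

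The optimum is the largest number of edges of a spanning subgraph in $\Pi$, and $\mu=\lambda m'$. We must therefore decide whether the optimum exceeds $\mu$ by at least $k'+\frac{1-\lambda}2(n'-1)=O(k)$. If this number is not positive, the answer is \textsc{Yes}. Otherwise the first item applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Assume statement 1, and let $\delta>0$. Apply Theorem~\ref{thm:main} with $\varepsilon=\delta/2$. Solve each formula by an algorithm for \textsc{3-SAT} with exponent $\delta/(2C)$. The total time is $2^{\delta k}$ times a polynomial, which gives statement 3. Statement 2 is a special case of statement 3.

That statement 2 implies statement 1 is the known direction~\cite{CJM}. By~\cite{IPZ} it suffices to solve formulas with $O(n)$ clauses. The standard reductions turn such a formula into an instance of \textsc{Max-Cut} on a connected graph with $O(n)$ edges, and $k$ is at most the number of edges.
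\end{proof}

\subsection{Graphs with Small Cuts}

For graphs our description takes a simple form. It plays the role of the forests of cliques in~\cite{CJM,MPSS}, and it still applies when the maximum cut is $m/2$ plus any constant multiple of $n$.

\begin{corollary}
For every $\varepsilon>0$ there is a constant $K$ with the following property. Let $G$ be a graph with $m$ edges and no cut larger than $m/2+k$. After deleting at most $\varepsilon k$ vertices, the adjacency matrix of $G$ agrees off the diagonal with $P^{\mathsf T}BP$, for integer matrices $P$ and $B$. In each column of $P$, and in each row of the symmetric matrix $B$, the absolute values of the entries sum to at most $K$.
\end{corollary}
\begin{proof}
The polynomial $F=-\sum_{uv\in E(G)}x_ux_v$ has $\max F\le2k$. The frame with $S=\emptyset$ and no edges has rank at most two. Its atoms are the single vertices, and $\Gamma$ is trivial. Apply Lemmas~\ref{lem:tame} and~\ref{lem:sparse}, and let the rows of $P$ be the coefficient vectors of the forms $Y_a$.
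\end{proof}

\section{Conclusion and Open Problems}

We showed that constraint satisfaction above average, and the partitioning problems of~\cite{MPSS} above the Poljak--Turz\'ik bound, reduce to sparse \textsc{3-SAT} with only a constant-factor growth of the parameter. Thus the standard reason for calling their single-exponential algorithms optimal is the only possible one.

Our results do not cover the remaining application in~\cite{MPSS}, the maximum acyclic subgraph of an oriented graph. A solution there is an ordering, and we do not know how to verify acyclicity with a circuit of linear size, even in a sparse digraph. We also leave open the case of linear equations of unbounded arity.

Our constant $C$ grows very quickly with $r$ and $1/\varepsilon$. A polynomial dependence on $1/\varepsilon$ would allow quantitative savings for \textsc{3-SAT} to be transferred efficiently. Finally, we rely on the optimum being close to the average. We do not know whether \textsc{Max-Cut} on arbitrary graphs has a sparsification lemma with respect to the number of vertices.

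\begin{thebibliography}{99}\small
\bibitem{After} After ETH: Subexponential parameterized algorithms for undirected paths and cycles. arXiv:2612.13406, 2026.
\bibitem{ELSX} Ajaykrishnan E S, D. Lokshtanov, S. Saurabh, and J. Xue. After ETH: Directed Hamiltonicity in subexponential time. arXiv:2612.06420, 2026.
\bibitem{AGKSY} N. Alon, G. Gutin, E. J. Kim, S. Szeider, and A. Yeo. Solving MAX-$r$-SAT above a tight lower bound. \emph{Algorithmica} 61, 2011.
\bibitem{BHT} I. Balla, L. Hambardzumyan, and I. Tomon. Factorization norms and an inverse theorem for MaxCut. \emph{Math. Ann.} 394, 2026.
\bibitem{Barak} B. Barak et al. Beating the random assignment on constraint satisfaction problems of bounded degree. In \emph{APPROX/RANDOM}, 2015.
\bibitem{CFG} R. Crowston, M. Fellows, G. Gutin, M. Jones, F. Rosamond, S. Thomass\'e, and A. Yeo. Simultaneously satisfying linear equations over $\mathbb F_2$: MaxLin2 and Max-$r$-Lin2 parameterized above average. In \emph{FSTTCS}, 2011.
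\bibitem{CJM} R. Crowston, M. Jones, and M. Mnich. Max-Cut parameterized above the Edwards-Erd\H{o}s bound. \emph{Algorithmica} 72, 2015.
\bibitem{EM} M. Etscheid and M. Mnich. Linear kernels and linear-time algorithms for finding large cuts. \emph{Algorithmica} 80, 2018.
\bibitem{GJS} S. Glock, O. Janzer, and B. Sudakov. New results for MaxCut in $H$-free graphs. \emph{J. London Math. Soc.} 108, 2023.
\bibitem{GW} M. X. Goemans and D. P. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. \emph{J. ACM} 42, 1995.
\bibitem{GH} M. K. Goh and H. Hatami. Block complexity and idempotent Schur multipliers. Preprint, 2025.
\bibitem{GM} G. Gutin and M. Mnich. A survey on graph problems parameterized above and below guaranteed values. arXiv:2207.12278, 2022.
\bibitem{Hoffman} A. J. Hoffman. On spectrally bounded graphs. In \emph{A Survey of Combinatorial Theory}, North-Holland, 1973.
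\bibitem{IPZ} R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63, 2001.
\bibitem{JMTZ} Z. Jin, A. Milojevi\'c, I. Tomon, and S. Zhang. From small eigenvalues to large cuts, and Chowla's cosine problem. arXiv:2509.03490, 2025.
\bibitem{KW} E. J. Kim and R. Williams. Improved parameterized algorithms for above average constraint satisfaction. In \emph{IPEC}, 2011.
\bibitem{KKY} H. K. Kim, J. H. Koolen, and J. Y. Yang. A structure theory for graphs with fixed smallest eigenvalue. \emph{Linear Algebra Appl.} 504, 2016.
\bibitem{MR} M. Mahajan and V. Raman. Parameterizing above guaranteed values: MaxSat and MaxCut. \emph{J. Algorithms} 31, 1999.
\bibitem{MMZ} K. Makarychev, Y. Makarychev, and Y. Zhou. Satisfiability of ordering CSPs above average is fixed-parameter tractable. In \emph{FOCS}, 2015.
\bibitem{MPSS} M. Mnich, G. Philip, S. Saurabh, and O. Such\'y. Beyond Max-Cut: $\lambda$-extendible properties parameterized above the Poljak-Turz\'ik bound. In \emph{FSTTCS}, 2012.
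\bibitem{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{PT} S. Poljak and D. Turz\'ik. A polynomial time heuristic for certain subgraph optimization problems with guaranteed worst case bound. \emph{Discrete Math.} 58, 1986.
\bibitem{Shearer} J. B. Shearer. A note on bipartite subgraphs of triangle-free graphs. \emph{Random Struct. Algorithms} 3, 1992.
\end{thebibliography}

\appendix
\section{Deferred Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Conditioning a uniform assignment on $\chi_I=\sgn(c_I)$ gives $\E F=|c_I|$. This proves the first claim.

Suppose that $n$ variables occur. Regard the monomials as vectors over $\mathbb F_2$. A random vector of their span has expected Hamming weight $n/2$, so some vector $v$ in the span has weight at least $n/2$. Write $v$ as a sum of as few monomials $M_1,\dots,M_p$ as possible. Then $p\ge n/(2r)$.

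By minimality, the $M_i$ are linearly independent, and no sum of two or more of them is a monomial. Conditioning on $\chi_{M_i}=\sgn(c_{M_i})$ for all $i$ therefore gives $\E F=\sum_i|c_{M_i}|\ge p$. Hence $n\le2rk$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Let $\mathcal E$ be the set of positive semidefinite matrices with unit diagonal. For $X\in\mathcal E$, let $z$ be the vector of signs of a centred Gaussian vector with covariance $X$. Then $\E z_az_b=\frac2\pi\arcsin X_{ab}$. Since $|\arcsin s-s|\le s^2$ on $[-1,1]$, we get
\[
\phi(X):=\sum_{a\ne b}\big(A_{ab}X_{ab}-TX_{ab}^2\big)\le\pi\spl(A).
\]
Let $X$ maximize $\phi$ on $\mathcal E$, and put $\sigma=\sum_{a\neq b}X_{ab}^2$. Define $E$ by $E_{ab}=2TX_{ab}$ for $a\ne b$ and $E_{aa}=0$. The gradient of $\phi$ at $X$ is $A-E$. As $\mathcal E$ is convex, $X$ also maximizes the linear function $\ip{A-E}{\cdot}$ on $\mathcal E$. Let $v$ be this maximum.

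Comparison with the identity matrix shows that $v\ge0$. Moreover $v+T\sigma=\phi(X)\le\pi\spl(A)$. Hence
\[
v\le\pi\spl(A),\qquad\sum_{a\neq b}E_{ab}^2=4T^2\sigma\le4\pi T\spl(A).
\]
Both this semidefinite program and its dual are strictly feasible. By duality, there is a diagonal matrix $\Lambda$ of trace $v$ such that $\Lambda-A+E$ is positive semidefinite. Let the $u_a$ be vectors with this Gram matrix.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:majority}]
Call $a\in H$ \emph{accurate} if $|\ip{w_a}w-n_a|\le\zeta$. Let $n$ be a median of the values $n_a$ over the accurate labels.

Suppose that at least $t$ accurate labels have $n_a>n$, or that at least $t$ have $n_a<n$. Then there are disjoint sets $H_1,H_2$ of $t$ accurate labels each, such that every value $n_a$ on $H_1$ exceeds every value on $H_2$. The vector
\[
u=\frac1t\Big(\sum_{a\in H_1}w_a-\sum_{a\in H_2}w_a\Big)
\]
satisfies $\ip uw\ge1-2\zeta\ge3/4$.

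The coefficients of $u$ sum to zero. So in the expansion of $\|u\|^2$ we may subtract $\kappa$ from each inner product $\ip{w_a}{w_b}$. The difference is at most $\xi$ in absolute value, except for at most $\Delta+1$ entries in each row, where it is at most $3L$. Thus
\[
\|u\|^2\le4\xi+\frac{6L(\Delta+1)}t=5\xi .
\]
It follows that $\ip uw\le\sqrt{10L\xi}<3/4$, a contradiction.

Hence all but at most $2t+\Delta<h/2$ labels of $H$ are accurate and have $n_a=n$. For each of the other labels, $|\ip{w_a}w-n|\le5L$. Averaging over $H$ gives
\[
|\ip{\bar w}w-n|\le\zeta+\frac{5L(2t+\Delta)}h\le\zeta+\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
Once $S$ is fixed, each $p_I$ is an integer. Each monomial in~\eqref{eq:form} is, up to sign, the parity of at most $r$ input bits. We compute all these parities with $O(k)$ gates. We use the standard fact that the number of ones among $N$ bits can be computed in binary with $O(N)$ gates, by repeated use of full adders.

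If $P_j$ has $N$ summands, then $P_j=N-2U$, where $U$ counts the summands equal to $-1$. Compute $U$ in binary, and do the same for $Q_j$, which has $N'$ summands, say. Expanding the product writes $P_jQ_j$ as an integer combination of
\[
O\big(\log(N+1)\log(N'+1)\big)=O(N+N')
\]
products of at most two computed bits. The coefficients are $O(k^2)$. So with $O(k)$ gates in total, we have written $2F-2k$ as an integer combination of $O(k)$ computed bits, one of which is the constant $1$. All coefficients are $O(k^{r+1}+k^2)$ in absolute value.

Write the absolute values of these coefficients in base $\lceil\sqrt k\rceil+1$. Each has $O(1)$ digits. For every sign, digit position and digit value, count the ones among the bits whose coefficient has that sign and has that digit in that position. There are $O(\sqrt k)$ counters, and each bit enters $O(1)$ of them, so the counters need $O(k)$ gates.

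It remains to multiply $O(\sqrt k)$ numbers with $O(\log(k+1))$ bits by constants of similar length, add the results, and test the sign. This takes $O(\sqrt k\log^2(k+1))=O(k)$ further gates.
\end{proof}

\end{document}
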